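\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\T{\mathbb T}
\def\cA{\mathcal A}
\def\cN{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Polynomials orthogonal on two Jordan curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all sequences of polynomials that are orthogonal on two distinct smooth Jordan curves, with weights satisfying the Szeg\H{o} condition. For smooth curves this solves a problem of J.~L.~Walsh (1934), which G.~Szeg\H{o} (1935) solved assuming orthogonality on a whole family of level curves. We also show that two smooth Jordan domains have the same monic Bergman polynomials only if they are concentric discs or confocal ellipses. The proofs combine an almost orthogonality property of Faber remainders with reflection in the unit circle.
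\end{abstract}

\maketitle

\section{Introduction}

Walsh~\cite{Wa1} observed that the Chebyshev polynomials are orthogonal on every ellipse $\Gamma$ with foci $\pm1$:
$$
\int_\Gamma T_m(z)\overline{T_n(z)}\,\frac{|dz|}{|z^2-1|^{1/2}}=0,\qquad m\ne n.
$$
The powers $z^n$ behave in the same way on circles centred at the origin. This led him to the problem of finding all sequences of monic polynomials $p_n$, $\deg p_n=n$, such that
\begin{equation}\label{eq:two}
\int_{\Gamma_1}p_m\overline{p_n}\,\nu_1\,|dz|=\int_{\Gamma_2}p_m\overline{p_n}\,\nu_2\,|dz|=0,\qquad m\ne n,
\end{equation}
for two distinct Jordan curves $\Gamma_1,\Gamma_2$ and some weights $\nu_1,\nu_2$.

Walsh~\cite{Wa2} and Szeg\H{o}~\cite{Sz1} showed independently that one of the curves is then a level curve of the exterior conformal map of the other. Szeg\H{o} went on to classify the sequences that are orthogonal on \emph{all} the outer level curves. He found five types, two on circles and three on ellipses. Merriman~\cite{Me} studied the case where the curves are known in advance to be circles. Orthogonality on several contours is also the subject of~\cite{Li}, which we have not been able to consult. To the best of our knowledge, it has remained open, even for analytic curves, whether~\eqref{eq:two} alone forces the curves to be circles or ellipses.

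Here we prove that it does for all smooth curves, and that Szeg\H{o}'s list is already complete for~\eqref{eq:two}. We also answer the corresponding question for orthogonality with respect to area.

As in~\cite{Sz1}, we use the generating function of weighted Faber polynomials. However, with only two curves one does not know that the $p_n$ are Faber polynomials. We show instead that the Faber remainders are almost orthogonal, so that the singularities of their generating function fill a circle. A reflection identity then identifies these singularities.

\section{Results}

By a \emph{smooth curve} we mean a Jordan curve $\Gamma$ with a regular $C^\infty$ parametrisation. A \emph{Szeg\H{o} weight} on $\Gamma$ is a function $\nu\ge0$ such that $\nu$ and $\log\nu$ are integrable with respect to arc length. Every positive continuous function is such a weight.

Our main result is the following classification.

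\begin{theorem}\label{thm:curve}
Let $\Gamma_1\ne\Gamma_2$ be smooth curves with Szeg\H{o} weights $\nu_1,\nu_2$, and suppose that~\eqref{eq:two} holds. Then, after a complex affine change of variable and multiplication of each weight by a constant, one of the following holds.
\begin{itemize}
\item[(i)] The curves are circles $|z|=r_1$ and $|z|=r_2$, and both weights equal $|1-\beta z^{-m}|^{-2}$, where $m\ge1$ and $|\beta|<\min(r_1,r_2)^m$. Here $p_n=z^n$ for $n<m$ and $p_n=z^{n-m}(z^m-\beta)$ for $n\ge m$.
\item[(ii)] The curves are ellipses with foci $\pm1$, and both weights equal $|z-1|^{\alpha}|z+1|^{\beta}$, where $\alpha,\beta\in\{-1/2,1/2\}$. Here the $p_n$ are the monic Chebyshev polynomials of one of the four kinds.
\end{itemize}
\end{theorem}

The \emph{monic Bergman polynomials} of a bounded domain are its monic orthogonal polynomials with respect to area. For them we have the following analogue.

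\begin{theorem}\label{thm:area}
Two distinct domains bounded by smooth curves have different sequences of monic Bergman polynomials, unless they are concentric discs or the interiors of confocal ellipses.
\end{theorem}

All the cases listed do occur. Those of Theorem~\ref{thm:curve} are the five types of~\cite{Sz1}, once we separate $\beta=0$ from $\beta\ne0$ in~(i) and identify the two cases of~(ii) that are exchanged by $z\mapsto-z$. In particular, orthogonality on two curves implies orthogonality on all the outer level curves. In Theorem~\ref{thm:area} the common polynomials are the powers and the Chebyshev polynomials of the second kind.

\section{Proofs}

We start with Theorem~\ref{thm:curve}. The constants implied by $\ll$, $\asymp$ and $O$ may depend on the curves and the weights. We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the inner product and norm of $L^2(\T)$, where the unit circle $\T$ has total mass one.

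Let $\psi(w)=w+b_0+b_1w^{-1}+\cdots$ map $|w|>r$ conformally onto the exterior of a smooth curve. It is smooth up to the boundary, where $\psi'\ne0$. Given a Szeg\H{o} weight $\nu$, let $D$ be the outer function in the Hardy space $H^2(|w|>r)$ such that $D(\infty)=1$ and $\nu\,|dz|$ is a constant multiple of $|D(w)|^2|dw|$. For $r=1$, Szeg\H{o}'s asymptotic formula states that the monic orthogonal polynomials satisfy
\begin{equation}\label{eq:Sz}
\|D\cdot(p_n\circ\psi)-w^n\|\to0
\end{equation}
(see~\cite[Chapter~XVI]{Sz2} and~\cite[Section~9]{Wi}). Hence, for any $r$, we have $w^{-n}p_n(\psi(w))\to1/D(w)$ in $|w|>r$, and $p_{n+1}/p_n\to\psi^{-1}$ outside the curve.

Thus, under~\eqref{eq:two}, the two curves have the same $\psi$ and $D$, but different radii. We may assume that these radii are $1$ and $\sqrt q$, where $q>1$. Let $\Gamma=\psi(\T)$ and let $\Omega$ be its interior. Put
$$
(\Lambda F)(w)=F(qw),\qquad \ip FG_\Lambda=\ip{\Lambda F}G,\qquad \|F\|_\Lambda^2=\ip FF_\Lambda .
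$$
This is the $L^2$ inner product on $|w|=\sqrt q$. So the functions $F_n=D\cdot(p_n\circ\psi)$ form a basis of $V=D\cdot\C[\psi]$ that is orthogonal for both inner products.

Let $H\subset L^2(\T)$ be the closed span of $w^{-1},w^{-2},\ldots$. For each $n\ge0$ the space $V$ has a unique element $e_n=w^n+c_n$ with $c_n\in H$. We call the $c_n$ the \emph{Faber remainders}. Put
$$
a=\frac{\psi'}D,\qquad Q(v,w)=\frac{v-w}{\psi(v)-\psi(w)}.
$$
The function $Q$ is holomorphic for $|v|,|w|>1$, is smooth up to the boundary, and equals $1$ when $v=\infty$ or $w=\infty$. We have
\begin{equation}\label{eq:G}
\begin{split}
G(v):=\sum_{n\ge0}c_n(w)v^{-n-1}&=\frac{a(v)D(w)}{\psi(v)-\psi(w)}-\frac1{v-w}\\
&=\frac{a(v)D(w)Q(v,w)-1}{v-w}.
\end{split}
\end{equation}
Indeed, the coefficients of the first fraction lie in $V$, and the last expression is a holomorphic function of $v$ in $|v|>1$ with values in $H$. In particular, if
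$$
s_n=\|c_n\|,\qquad \rho=\limsup_{n\to\infty}s_n^{1/n},\qquad \cN=\{n\ge 0:s_n\ne0\},
$$
then $\rho\le1$.

\begin{lemma}\label{lem:orth}
We have $s_n\to0$. Moreover, uniformly over finitely supported sequences $(x_n)$,
\begin{equation}\label{eq:orth}
\Big\|\sum_{n\ge N}x_nc_n\Big\|^2=(1+o(1))\sum_{n\ge N}|x_n|^2s_n^2,\qquad N\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
Write $F_n=w^n+g_n+f_n$, where $g_n=\sum_{0\le k<n}\alpha_{nk}w^k$ and $f_n\in H$. Then $f_n=c_n+\sum_{k<n}\alpha_{nk}c_k$. For $k<n$, the function $F_n$ is orthogonal to $e_k$ in both inner products, so
\begin{equation}\label{eq:alpha}
-\alpha_{nk}=\ip{f_n}{c_k}=q^{-k}\ip{f_n}{c_k}_\Lambda .
\end{equation}
Since $\rho\le1$, the second expression gives
\begin{equation}\label{eq:small}
|\alpha_{nk}|\le q^{-k}s_k\|f_n\|_\Lambda,\qquad \|g_n\|+\|f_n-c_n\|\ll\|f_n\|_\Lambda\le\|f_n\|.
\end{equation}
The first gives $\ip{c_n}{f_n}=\|f_n\|^2+\|g_n\|^2$, so $\|f_n\|\le s_n$. Hence $s_n\asymp\|f_n\|$, and $s_n\to0$ by~\eqref{eq:Sz}.

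For $n\in\cN$ put $\varepsilon_n=\|f_n\|_\Lambda/\|f_n\|\le1$. We claim that $\sum\varepsilon_n^2<\infty$. Let $I\subset\cN$ be finite, let $(x_n)$ be supported on $I$, and put
$$
\eta=\sum_{n\in I}\varepsilon_n^2,\qquad X^2=\sum_{n\in I}|x_n|^2\|f_n\|^2 .
$$
Separating the polynomial part in $\|\sum x_nF_n\|^2=\sum|x_n|^2\|F_n\|^2$, we get
\begin{equation}\label{eq:id}
\begin{split}
\Big\|\sum x_nf_n\Big\|^2-X^2={}&\sum|x_n|^2\|g_n\|^2-2\operatorname{Re}\sum_{k<n}x_n\overline{x_k}\ip{g_n}{w^k}\\
&-\Big\|\sum x_ng_n\Big\|^2 .
\end{split}
\end{equation}
By~\eqref{eq:small} and the Cauchy inequality, the three terms on the right are $O(\min(1,\eta)X^2)$, $O(\sqrt\eta X^2)$ and $O(\eta X^2)$, respectively. Let $b$ be the least constant such that $\|\sum x_nf_n\|^2\le bX^2$ for all $(x_n)$ supported on $I$. The third term is non-positive, so $b\ll1+\sqrt\eta$. On the other hand, by duality,
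\begin{equation}\label{eq:eta}
\eta=\sum_{j\ge1}q^{-j}\sum_{n\in I}\frac{|\ip{f_n}{w^{-j}}|^2}{\|f_n\|^2}\le\frac b{q-1}.
\end{equation}
Thus $\eta$ is bounded independently of $I$, which proves the claim.

If $I\subset[N,\infty)$, we now have $\eta=o(1)$ as $N\to\infty$. The right side of~\eqref{eq:id} is then $o(X^2)$. Also, \eqref{eq:small} gives $\|\sum x_n(f_n-c_n)\|\ll\sqrt\eta X$ and $s_n=(1+O(\varepsilon_n))\|f_n\|$. This proves~\eqref{eq:orth}.
\end{proof}

\begin{cor}\label{cor:rot}
Suppose that $\rho>0$. Then the vector-valued function $G$ cannot be continued holomorphically through any point of the circle $|v|=\rho$, and
\begin{equation}\label{eq:rot}
\|G(\zeta v)\|\le2\|G(v)\|+O(1),\qquad |\zeta|=1,\quad |v|>\rho .
\end{equation}
\end{cor}

\begin{proof}
Fix a large $N$, and let $G_N$ be the part of the series~\eqref{eq:G} with $n\ge N$. By~\eqref{eq:orth}, there is an operator $U_\zeta$ of norm at most $2$ with $U_\zeta c_n=\zeta^{-n-1}c_n$ for $n\ge N$. The identity $G_N(\zeta v)=U_\zeta G_N(v)$ gives~\eqref{eq:rot}. It also shows that continuation through one point of the circle implies continuation through all of them, contrary to the definition of $\rho$.
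\end{proof}

Next we turn the orthogonality relations into an identity between holomorphic functions. Write $E^*(v)=\overline{E(1/\bar v)}$, and put
\begin{equation}\label{eq:E}
E_m=F_m-\lambda_m\Lambda F_m,\qquad \lambda_m=\|F_m\|^2/\|F_m\|_\Lambda^2 .
\end{equation}
The identity below is akin to the matching problem of~\cite{EKS}.

\begin{lemma}\label{lem:refl}
For each $m$ there is a function $h_m$, holomorphic in $\Omega$ and equal to the Cauchy integral of its boundary values, such that
\begin{equation}\label{eq:refl}
v\,a(v)\,h_m(\psi(v))=E_m^*(v)
\end{equation}
almost everywhere on $\T$. The function $E_m^*$ is holomorphic in $0<|v|<1$, and for all large $m\in\cN$ it has a pole of order exactly $m$ at $0$.
\end{lemma}

\begin{proof}
We have $\ip{E_m}{F_n}=0$ for every $n$, including $n=m$. Since $E_m^*=\overline{E_m}$ on $\T$, the integrable function $h_m$ defined on $\Gamma$ by~\eqref{eq:refl} satisfies $\int_\Gamma z^nh_m(z)\,dz=0$ for all $n\ge0$. By Smirnov's theorem~\cite[Theorem~10.4]{Du}, such a function is the boundary function of its Cauchy integral in $\Omega$.

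The coefficient of $w^m$ in $E_m$ is $1-\lambda_mq^m$. If $m\in\cN$, then $F_m\ne w^m$, so $\|F_m\|_\Lambda^2<q^m\|F_m\|^2$ and this coefficient is non-zero.
\end{proof}

If $\rho>0$, then $\cN$ is infinite. In this case we fix large $l<l'$ in $\cN$ and put
$$
A=h_{l'}/h_l,\qquad B=E_{l'}^*/E_l^* .
$$
These are non-constant meromorphic functions in $\Omega$ and in the unit disc, respectively, and $A\circ\psi=B$ almost everywhere on $\T$.

\begin{lemma}\label{lem:rho}
We have $\rho<1$.
\end{lemma}

\begin{proof}
We first show that $a$ is smooth up to $\T$. Write
$$
a(v)=\sum_{k\ge-1}a_kv^{-k-1},\qquad Q(v,w)=\sum_{j\ge0}Q_j(w)v^{-j}.
$$
Since $Q$ is smooth, $\|DQ_j\|$ decays faster than any power of $j$. By~\eqref{eq:G},
\begin{equation}\label{eq:rec}
c_{n+1}-wc_n=\sum_{j=0}^{n+1}a_{n-j}DQ_j,\qquad n\ge0 .
\end{equation}
Setting $w=\infty$ gives $a_n=-\ip{c_n}{w^{-1}}$. Let $u_n=c_n/s_n$ for $n\in\cN$ and $u_n=0$ otherwise. Lemma~\ref{lem:orth} implies that
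\begin{equation}\label{eq:Bessel}
\sum_n|\ip{u_n}f|^2\ll\|f\|^2,\qquad f\in L^2(\T).
\end{equation}
So, with $s_{-1}=1$, we have $|a_k|=\delta_ks_k$ for a square summable sequence $(\delta_k)_{k\ge-1}$.

Fix $K\ge1$ and put
$$
\sigma_n=\max_{-1\le k\le n}s_k(n-k+1)^{-K}.
$$
Then $|a_{n-j}|\le(j+1)^K\delta_{n-j}\sigma_n$. Hence~\eqref{eq:rec} gives $|s_{n+1}^2-s_n^2|\le\tau_n\sigma_n^2$, where
$$
\tau_n=2\sum_j(j+1)^K\delta_{n-j}|\ip{u_n}{DQ_j/w}|+\Big(\sum_j(j+1)^K\delta_{n-j}\|DQ_j\|\Big)^2 .
$$
By~\eqref{eq:Bessel} and the inequalities of Cauchy and Young, $\sum\tau_n<\infty$. Let $S_n=\sup_{m\ge n}s_m$. For $m\ge n$ we have $\sigma_m\le\max(\sigma_{n-1},S_n)$. Since $s_m\to0$, summation gives
$$
S_n^2\le\max(\sigma_{n-1},S_n)^2\sum_{m\ge n}\tau_m ,
$$
and so $s_n=o(\sigma_{n-1})$. Thus for every large $k$ there is $i<k$ with $s_k<s_i(2(k-i))^{-K}$. As $2(k-i)(n-k+1)\ge n-i+1$ for $n\ge k$, the maximum defining $\sigma_n$ is never attained at a large $k$. Therefore $|a_n|\le s_n\le\sigma_n=O_K(n^{-K})$ for every $K$, and $a$ is smooth up to $\T$.

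Now suppose that $\rho=1$, and take an arc of $\T$ on which $a\ne0$. The functions $D=\psi'/a$, $E_l^*$ and $E_{l'}^*$ are smooth up to this arc. By~\eqref{eq:refl}, the Cauchy integrals $h_l$ and $h_{l'}$ are smooth up to its image. Choose $v_0$ on the arc with $E_l^*(v_0)\ne0$ and $B'(v_0)\ne0$. Then $A'(\psi(v_0))\ne0$, so $A$ extends to a smooth diffeomorphism near $\psi(v_0)$.

The map $A^{-1}\circ B$, defined for $|v|\le1$ near $v_0$, agrees with $\psi$ on $\T$, and its differential at $v_0$ is multiplication by $\psi'(v_0)$. Hence it sends the inner side of $\T$ into $\Omega$, and so it is holomorphic there. By Morera's theorem, $\psi$ continues holomorphically through $v_0$. So do $a=E_l^*/(v\,h_l\circ\psi)$ and $D$.

Let $v$ be close to $v_0$. For $w$ near $v_0$, the last expression in~\eqref{eq:G} is jointly holomorphic, because its numerator vanishes at $v=w$. For the remaining $w\in\T$, the denominators in~\eqref{eq:G} stay away from zero. So $G$ continues through $v_0$, which contradicts Corollary~\ref{cor:rot}.
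\end{proof}

We can now identify the curve.

\begin{lemma}\label{lem:ell}
We have $\psi(w)=w+b_0+c/w$ with $|c|=\rho$.
\end{lemma}

\begin{proof}
For large $w$, it follows from~\eqref{eq:G} that
\begin{equation}\label{eq:exp}
\frac{G(v)(w)+(v-w)^{-1}}{D(w)}=\frac{a(v)}{\psi(v)-\psi(w)}=-\sum_{j\ge0}\frac{a(v)\psi(v)^j}{\psi(w)^{j+1}}.
\end{equation}
Hence $a$ and $a\psi$ continue holomorphically to $|v|>\rho$, and $\psi$ continues meromorphically. Let $\cA=\{\rho<|v|<1\}$. If $v\in\cA$ and $\psi(v)=\psi(w)$ with $1<|w|<\infty$, then the first equality in~\eqref{eq:exp} forces $a(v)=0$. The zeros of $a$ are isolated and $\psi$ is an open map, so $\psi(\cA)\subset\Omega$. In particular, $\psi$ is holomorphic in $|v|>\rho$, and $\Gamma$ is analytic. If $\rho=0$, then $\psi$ is bounded near $0$, so $\psi(w)=w+b_0$.

Assume that $\rho>0$. Since $D=\psi'/a\in L^2(\T)$, the function $a$ has no zeros on $\T$. Therefore $D$ and all $E_m^*$ are holomorphic near $\T$, all $h_m$ are holomorphic near $\overline\Omega$, and~\eqref{eq:refl} holds throughout $\cA$.

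We claim that $\psi:\cA\to\Omega$ is proper. Otherwise $\psi$ has a cluster value $z_0\in\Omega$ at a point $v_0$ with $|v_0|=\rho$, and $A(z_0)=B(v_0)$. Take a closed disc $\Delta\subset\Omega$ centred at $z_0$ such that $A\ne A(z_0)$ on $\partial\Delta$. For $v\in\cA$ near $v_0$, the identity $A\circ\psi=B$ shows that $\psi(v)\notin\partial\Delta$, and so $\psi(v)\in\Delta$ by connectedness.

Only finitely many points of $\Delta$ are critical points of $A$ or zeros of $h_l$. Choose $v_1$ near $v_0$, with $|v_1|=\rho$, such that $B(v_1)$ is not the value of $A$ at any of them. The cluster set of $\psi$ at $v_1$ is connected and lies in the finite set $\Delta\cap A^{-1}(B(v_1))$. So it is a single point, near which $A$ is invertible and $h_l\ne0$. Thus $\psi=A^{-1}\circ B$ and $a=E_l^*/(v\,h_l\circ\psi)$ continue holomorphically through $v_1$, and $\psi(v_1)\notin\Gamma$. By~\eqref{eq:G}, $G$ also continues through $v_1$. This contradicts Corollary~\ref{cor:rot} and proves the claim.

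Let $\varphi$ map $\Omega$ conformally onto the unit disc. By the reflection principle applied to $\varphi\circ\psi$, the map $\psi$ continues through $|v|=\rho$. It has no critical points on this circle and maps it onto $\Gamma$ as an orientation reversing covering, say of degree $k\ge1$. So $\psi:\cA\to\Omega$ has degree $k+1$. We show that $k=1$.

First, $\cN$ omits at most one integer $n\ge0$. Indeed, if $c_n=c_{n'}=0$ with $n<n'$, then $v^{n'-n}=e_{n'}/e_n$ is a rational function of $\psi(v)$. On $\Gamma$ this rational function would have modulus both $1$ and $\rho^{n'-n}$.

By Lemma~\ref{lem:refl}, the functions $h_0,\ldots,h_M$ therefore span a space of dimension $M-O(1)$. So some non-zero $h=\sum_{m\le M}x_mh_m$ has at least $M-O(1)$ zeros in $\Omega$. Put
$$
R=\sum_{m\le M}x_mE_m^*/E_l^* .
$$
This function is meromorphic in the unit disc, where it has at most $M+O(1)$ poles, and $R=(h/h_l)\circ\psi$ in $\cA$. For $t<1$ close to $1$, the curve $|\varphi|=t$ encloses all zeros of $h$ and $h_l$ in $\Omega$. Its preimage near $|v|=\rho$ is a Jordan curve which covers it $k$ times with reversed orientation. Applying the argument principle to $R$ along this Jordan curve, we get
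$$
-M-O(1)\le-k\,(M-O(1)).
$$
Letting $M\to\infty$ gives $k=1$.

So $\psi:\cA\to\Omega$ has degree two. The involution that exchanges its sheets is a conformal automorphism of $\cA$ which exchanges the boundary circles. It is therefore $v\mapsto c/v$ with $|c|=\rho$. Comparing Laurent coefficients in $\psi(v)=\psi(c/v)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
After a translation and a rotation, we may assume that $\psi(w)=w+c/w$ with $c=\rho\in[0,1)$. It remains to find $D$.

Suppose that $c=0$. This is the case of circles studied in~\cite{Me}, and we give a short argument. On $|z|=r$ the Szeg\H{o} recurrence~\cite[Chapter~XI]{Sz2} reads
$$
p_{n+1}(z)=zp_n(z)+p_{n+1}(0)\,(z/r^2)^n\,\overline{p_n(r^2/\bar z)} .
$$
It holds for two values of $r$, so $p_{n+1}(0)\ne0$ implies $p_n=z^n$. Thus either $p_n=z^n$ for all $n$, or the first polynomial that is not a power is $p_m=z^m-\beta$, and then $p_n=z^{n-m}p_m$ for $n\ge m$ by induction. Hence $1/D=1-\beta w^{-m}$, possibly with $\beta=0$. Since $D\in H^2$, we have $|\beta|<1$, which gives~(i).

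Now let $c>0$. By~\eqref{eq:refl}, $a$ is meromorphic near $|v|=c$. Since $\psi(v)-\psi(w)=(v-w)(1-c/(vw))$, we see from~\eqref{eq:G} that
$$
1+\|G(v)\|\asymp1+|a(v)|\,(|v|-c)^{-1/2},\qquad |v|\downarrow c .
$$
So~\eqref{eq:rot} shows that $a$ has no poles on $|v|=c$. Hence there is $c'<c$ such that, for each $w\in\T$, the only singularity of $G(v)(w)$ in $|v|\ge c'$ is at most a simple pole at $v=c/w$. Taking the residue, we obtain, uniformly on $\T$,
$$
c_n(w)=\omega(w)(c/w)^n+O(c'^{\,n}),\qquad\text{where}\quad \omega(w)=\frac{D(w)}{D(c/w)} .
$$
For fixed $j\ge1$, \eqref{eq:orth} gives $\ip{c_n}{c_{n+j}}=o(c^{2n})$. Therefore $\int_\T|\omega|^2w^j|dw|=0$ for all $j\ge1$, that is, $|\omega|^2$ is a constant $\kappa>0$ on $\T$. So
$$
\omega(w)\omega(c/w)=1,\qquad \omega(w)\omega^*(w)=\kappa .
$$
These identities give $\omega(w)=\kappa\,\overline{\omega(c\bar w)}$ near $\T$. This continues $\omega$ meromorphically from $\overline\cA$ to $\C\setminus\{0\}$, with
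\begin{equation}\label{eq:per}
\omega(w)=\kappa^2\omega(c^2w).
\end{equation}
Then $D(w)=\omega(w)D(c/w)$ and $E_0(w)=D(w)-\lambda_0D(qw)$ are also meromorphic in $\C\setminus\{0\}$. Since $va(v)=(v-c/v)/D(v)$ and $\psi(c/v)=\psi(v)$, the identity~\eqref{eq:refl} gives $E_0^*(c/v)=-\omega(v)E_0^*(v)$. After reflection this becomes
\begin{equation}\label{eq:fe}
\kappa\,\bigl(D(w)-\lambda_0D(qw)\bigr)=-\omega(w)\,E_0\bigl(1/(cw)\bigr).
\end{equation}
The last factor is holomorphic for $0<|w|\le1$.

We claim that $\omega$ has no zeros. Let $Z$ be its zero set in $0<|w|\le c$. By~\eqref{eq:per}, $c^2Z\subset Z$, and it is enough to show that $Z$ is empty. In this punctured disc $D(c/w)$ is finite and non-zero, so $Z$ is also the zero set of $D$ there. In $|w|>c$, the function $D=\psi'/a$ can vanish only at $\pm\sqrt c$, and only to the first order.

If $w_0\in Z$, then~\eqref{eq:fe} gives $D(qw_0)=0$. So the points $w_0,qw_0,q^2w_0,\ldots$ stay in $Z$ until they leave the disc, which they do at a point $q^iw_0=\pm\sqrt c$. Apply this to $c^2w_0\in Z$. The point $q^ic^2w_0=\pm c^2\sqrt c$ is still in the disc, so it belongs to $Z$. Now~\eqref{eq:per} gives $\omega(\pm\sqrt c)=0$, which contradicts $\omega(w)\omega(c/w)=1$. This proves the claim.

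It follows that $\omega$ has no poles either, and then~\eqref{eq:per} shows that $\omega$ is a monomial. So $D$ is meromorphic at $0$, and hence rational. If $D$ had non-zero poles, one of largest modulus would be a pole of the left side of~\eqref{eq:fe} but not of the right side. Thus $D$ is a polynomial in $1/w$ with at most simple zeros at $\pm\sqrt c$ and no others:
$$
D\in\{1,\ 1-\sqrt c/w,\ 1+\sqrt c/w,\ 1-c/w^2\}.
$$
For $z=\psi(w)$ we have
$$
|1\mp\sqrt c/w|^2=|z\mp2\sqrt c|/|w|,\qquad |dz|=|z^2-4c|^{1/2}\,|dw|/|w|.
$$
Dividing $z$ by $2\sqrt c$, we obtain the weights in~(ii), whose orthogonal polynomials are the Chebyshev polynomials~\cite{Sz1}.
\end{proof}

For area we follow the same argument with a different norm. The remainders are now the columns of the Grunsky matrix; see~\cite{BS} for its use in the study of Bergman polynomials.

\begin{proof}[Proof of Theorem~\ref{thm:area}]
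The monic Bergman polynomials of a smooth Jordan domain satisfy $w^{-n}\psi'(w)p_n(\psi(w))\to1$ for $|w|>r$, by the formula of Carleman and Suetin~\cite[Chapter~I]{Su}. So two domains with the same polynomials have the same $\psi$, and we may again take the radii to be $1$ and $\sqrt q>1$. Define $V$, $F_n$, $e_n$, $c_n$, $f_n$, $g_n$ and $G$ as before, with $D=\psi'$ and $a=1$.

The elements of $V$ have no $w^{-1}$ term. For Laurent series without this term we now put
$$
\Big\langle\sum x_kw^k,\sum y_kw^k\Big\rangle=\sum_{k\ne-1}\frac{x_k\overline{y_k}}{|k+1|},
$$
and we define $\ip\cdot\cdot_\Lambda$, $s_n$ and $\rho$ accordingly. The space $H$ becomes the closed span of $w^{-2},w^{-3},\ldots$, which is the Bergman space of $|w|>1$. Let $J$ act as $1$ on polynomials and as $-1$ on $H$. By Green's formula, the two area inner products correspond, up to constant factors, to the forms $\ip{J\,\cdot}{\cdot}$ and $\ip{J\,\cdot}{\cdot}_\Lambda$ on $V$. The Grunsky operator $C:w^k\mapsto c_k$ has norm $\theta<1$, since $\Gamma$ is a quasicircle~\cite[Section~9.4]{Po}.

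We first check~\eqref{eq:orth}. In place of~\eqref{eq:alpha} we have
$$
\ip{g_n}{w^k}=\ip{f_n}{c_k}=q^{-k}\ip{f_n}{c_k}_\Lambda,\qquad k<n .
$$
So~\eqref{eq:small} holds with $\ip{g_n}{w^k}$ in place of $\alpha_{nk}$. Also $g_n=\Pi_nC^*f_n$, where $C^*$ is the adjoint of $C$ and $\Pi_n$ is the projection onto polynomials of degree less than $n$. As $f_n-c_n=Cg_n$, we get $s_n\asymp\|f_n\|$.

The identity~\eqref{eq:id} holds with the sign of its right side reversed, so its third term now needs an estimate. If $I\subset[N,\infty)$, then $\Pi_N\sum x_ng_n=\Pi_NC^*\sum x_nf_n$. Moreover, $\|(1-\Pi_N)g_n\|\le o(1)\|f_n\|_\Lambda$ as $N\to\infty$, uniformly in $n$. Hence
$$
\Big\|\sum x_ng_n\Big\|^2\le\theta^2\Big\|\sum x_nf_n\Big\|^2+o(1)\,\eta X^2,
$$
and so $(1-\theta^2)b\le1+O(\sqrt\eta)+o(1)\eta$. The bound $\eta\le b/(q-1)$ follows as in~\eqref{eq:eta}, with the monomials normalised. So $\eta$ is bounded once $N$ is large. Now~\eqref{eq:orth} and Corollary~\ref{cor:rot} follow as before.

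Next we check Lemma~\ref{lem:refl}. Put $\lambda_m=\ip{JF_m}{F_m}/\ip{JF_m}{F_m}_\Lambda$, and replace~\eqref{eq:E} by
$$
E_m=\sum_{k\ne-1}\frac{y_k}{k+1}w^k,\qquad\text{where}\quad F_m-\lambda_m\Lambda F_m=\sum_{k\ne-1} y_kw^k .
$$
Then $E_m$ is orthogonal to $V$ in $L^2(\T)$, which gives~\eqref{eq:refl}. It is smooth up to $\T$, and it is holomorphic near $\T$ whenever $\psi$ is. Since $F_m-e_m$ is a combination of $F_0,\ldots,F_{m-1}$, we have
\begin{align*}
\ip{JF_m}{F_m}&=\frac1{m+1}-\ip{f_m}{c_m},\\
q^{-m}\ip{JF_m}{F_m}_\Lambda&=\frac1{m+1}-q^{-m}\ip{f_m}{c_m}_\Lambda .
\end{align*}
Here $\ip{f_m}{c_m}=\|f_m\|^2-\|g_m\|^2\ge(1-\theta^2)\|f_m\|^2$, while $\ip{f_m}{c_m}_\Lambda\ll\|f_m\|^2$. So $\lambda_mq^m\ne1$ for all large $m\in\cN$, as required.

The first half of the proof of Lemma~\ref{lem:rho} is not needed, since $a=1$. Its second half and the proof of Lemma~\ref{lem:ell} apply unchanged. Indeed, the local continuations of $G$ constructed there are bounded for $|w|>1$ and are $O(|w|^{-2})$ at infinity, locally uniformly in $v$. They are therefore holomorphic with values in the new space $H$. Thus $\psi(w)=w+b_0+c/w$, and the level curves of this map are concentric circles or confocal ellipses.
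\end{proof}

\begin{remark}
Outside the listed cases, our theorems say that the monic orthogonal polynomials determine the curve, without any knowledge of their norms. Smoothness enters through the asymptotic formulas, the bound on the Grunsky operator and Lemma~\ref{lem:rho}; once $\rho<1$, the curve is analytic. We do not know whether Theorem~\ref{thm:curve} holds for all rectifiable Jordan curves.
\end{remark}

\end{document}
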